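\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}

\title{The maximum number of diameters in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2009, Swanepoel found the largest number of times that the diameter can occur among $n$ points of $\R^d$, provided that $n$ is sufficiently large in terms of $d$. Here we solve this problem, which goes back to V\'azsonyi and Erd\H{o}s, for every $n$ in every dimension $d \ge 137$. The construction of Lenz is optimal for all $n \ge d+5$, and this range cannot be extended to $n = d+4$. The proof rests on a new (exact) Tur\'an-type theorem for nonnegative Gram matrices of given rank, together with a lifting to Lorentz space.
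\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How often the largest distance can occur in a finite set of points is among the oldest questions in combinatorial geometry. Let us call a pair of points a \emph{diameter} of the set if it realizes this distance, and write $M_d(n)$ for the maximum number of diameters of a set of $n$ points in $\R^d$. Hopf and Pannwitz~\cite{HP} showed in 1934 that $M_2(n) = n$ for $n \ge 3$. V\'azsonyi conjectured (see~\cite{E46}) that $M_3(n) = 2n-2$ for $n \ge 4$, and this was proved by Gr\"unbaum~\cite{G}, Heppes~\cite{H} and Straszewicz~\cite{St}.

From dimension four onwards the answer is quadratic in $n$, because of a construction of Lenz (see~\cite{E60}). Set $p = \lfloor d/2 \rfloor$, and take $p$ circles of radius $1/\sqrt2$ about the origin, in mutually orthogonal planes. If $d$ is odd, put one point on the remaining axis, at distance $1/\sqrt 2$ from the origin. Share the other points as equally as possible between the circles, placing those on each circle within a quarter of it and using both ends of that quarter. For $n \ge d$, the number of diameters of the resulting set is\footnote{As usual, $t_p(n)$ is the number of edges of the balanced complete $p$-partite graph with $n$ vertices.}
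\[
L_d(n) \, := \, \begin{cases} t_p(n) + p & \text{if $d$ is even,}\\ t_p(n-1) + n - 1 + p & \text{if $d$ is odd.}\end{cases}
\]
Erd\H{o}s~\cite{E60} proved in 1960 that this is asymptotically best possible for each fixed $d \ge 4$. Almost fifty years later, Swanepoel~\cite{Sw} studied the exact problem for large $n$, and showed in particular that $M_d(n) = L_d(n)$ if $d \ge 8$ and $n \ge N(d)$.

Our aim is to remove the condition that $n$ be large. We do so in all but finitely many dimensions.

\begin{theorem}\label{thm:main}
Let $d \ge 137$. Then $M_d(n) = L_d(n)$ for every $n \ge d+5$. Moreover, $M_d(n) = \binom n2$ for $2 \le n \le d+1$, and
\[
M_d(n) \, = \, \binom n2 - 2, \qquad \binom n2 - 5, \qquad \binom n2 - 7
\]
for $n = d+2$, $d+3$ and $d+4$, respectively.
\end{theorem}

The values for $n \le d+4$ are correct for every $d \ge 4$, and for $d+1 \le n \le d+4$ they are larger than $L_d(n)$. The first assertion, on the other hand, does need a lower bound on $d$: we will see in Section~\ref{sec:proof} that $M_{19}(33) > L_{19}(33)$. We have not found the least admissible bound, which therefore lies between $20$ and $137$, and we do not settle the smaller dimensions. By Swanepoel's theorem, only finitely many pairs $(d,n)$ with $d \ge 8$ now remain.

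The proof in~\cite{Sw} is based on the Erd\H{o}s--Simonovits stability theorem, and no value of $N(d)$ is given there; an explicit threshold for the case $d = 4$ was later obtained by Kupavskii~\cite{Ku}. As far as we know, $M_d(n)$ had not previously been determined for all $n$ in any dimension $d \ge 4$.

Our proof does not use stability, and has three ingredients. The first is the classical lifting that turns unit distances in $\R^d$ into orthogonal pairs in the Lorentz space of dimension $d+2$. It separates the sets that lie on a sphere of radius $1/\sqrt2$, as those of Lenz do, from all others. The second is a local optimization in the spirit of Lov\'asz~\cite{Lo} and Fajtlowicz~\cite{Fa}, which we carry out over linearly independent sets of vectors. It gives a set that dominates most of the graph of non-orthogonal pairs three times. The few vertices that it dominates only twice are very constrained, and can be counted using Brooks' theorem~\cite{Br}.

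The third ingredient, which we deduce from the second, is the following Tur\'an-type theorem. It solves the problem on the sphere of radius $1/\sqrt2$ with no restriction on the dimension.

\begin{theorem}\label{thm:sphere}
Let $n \ge d \ge 2$. Among $n$ distinct unit vectors in $\R^d$ whose pairwise inner products are nonnegative, there are at most $L_d(n)$ orthogonal pairs.
\end{theorem}

The construction of Lenz shows that Theorem~\ref{thm:sphere} is sharp for all $n$ and $d$. The case $d = 3$ is a spherical version of the Hopf--Pannwitz theorem, see~\cite{KMW}.

Section~\ref{sec:recursion} contains the optimization argument, and in Section~\ref{sec:sphere} we use it to prove Theorem~\ref{thm:sphere}. Section~\ref{sec:off} deals with sets that do not lie on a sphere of radius $1/\sqrt 2$, and in Section~\ref{sec:proof} we complete the proof of Theorem~\ref{thm:main}.

\section{A recursion for nonnegative Gram matrices}\label{sec:recursion}

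We will count the pairs that are \emph{not} diameters, and it will be convenient to do so in the following abstract setting.

\begin{defn}[Systems]
A \emph{system} is a finite set $X$ together with a real symmetric matrix $\big( \ip xy \big)_{x,y \in X}$ that has at most one negative eigenvalue, all diagonal entries equal to $1$, and all other entries in $[0,1)$. Its \emph{rank} $r(X)$ is the rank of this matrix. We say that $X$ is \emph{definite}, \emph{semidefinite} or \emph{singular} if the matrix is positive definite, positive semidefinite or singular, respectively.
\end{defn}

We regard $X$ as a set of vectors spanning a real space of dimension $r(X)$, equipped with a nondegenerate symmetric bilinear form that extends the matrix. This space is Euclidean if $X$ is semidefinite. Every subset of a system is a system, and every set of at most two points is definite.

Let $H$ be the graph on $X$ in which distinct points $x$ and $y$ are adjacent if $\ip xy > 0$. For $Y \subset X$ we write $e(Y)$ for the number of edges of $H[Y]$, and $\deg_Y(x)$ for the number of neighbours of $x$ in $Y$. The quantity that we will bound is
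\[
\Phi_s(X) \, := \, s|X| - e(X).
\]
Both $r$ and $\Phi_s$ are additive over the components of $H$. Moreover, deleting a vertex of degree at least $s$ neither decreases $\Phi_s$ nor increases the rank. When bounding $\Phi_s$ from above for an integer $s$, we may therefore assume that $\Delta(H) \le s-1$.

\begin{lemma}\label{lem:basic}
Let $X$ be a system with $j$ points.
\begin{enumerate}
\item[$(a)$] If $H$ is a path then $r(X) \ge j-1$, and if $H$ is a cycle then $r(X) \ge j-2$.
\item[$(b)$] If $r(X) = 2$, then $X$ contains at most one orthogonal pair, and among any three points of $X$ one is a combination of the other two with positive coefficients.
\end{enumerate}
\end{lemma}

\begin{proof}
Removing the first row and the last column from the matrix of a path leaves a triangular matrix with no zero on its diagonal, and a cycle contains an induced path with $j-1$ vertices. This proves~$(a)$. If $r(X) = 2$, then $X$ consists of distinct unit vectors in a Euclidean plane, at pairwise angles at most $\pi/2$. They lie on an arc of length at most $\pi/2$, and $(b)$ follows.
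\end{proof}

The main result of this section bounds $\Phi_s$ in terms of $\Phi_{s-3}$.

\begin{prop}\label{prop:recursion}
Let $s \ge 4$ be an integer, and let $X$ be a system of rank $r$ with $\Delta(H) \le s-1$. Set $\eps = 0$ if $X$ is semidefinite, and $\eps = 1$ otherwise. Then there are integers $\alpha,f \ge 0$ and subsets $S_1,\ldots,S_\alpha$ and $Y_0,Q_1,\ldots,Q_f$ of $X$ with the following properties.
\begin{enumerate}
\item[$(a)$] The sets $S_i$ are definite and mutually orthogonal, and $\sum_i |S_i| \le r$. Each has at least two points, and becomes singular when a suitable point of $X$ is added to it.
\item[$(b)$] The sets $Y_0,Q_1,\ldots,Q_f$ are mutually orthogonal. Each $H[Q_j]$ is a copy of $K_{s-2}$ or, if $s = 5$, possibly an odd cycle of length at least five.
\item[$(c)$] We have
\[
\Phi_s(X) \le sr + (s-3)\alpha + 2\eps(s-2) + \Phi_{s-3}(Y_0) + \sum_{j=1}^f \big( \Phi_{s-3}(Q_j) + 1 \big).
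\]
\end{enumerate}
\end{prop}

Let us fix $s$ and $X$ as in the proposition for the rest of this section. The sets above will all be obtained from the following one.

\begin{defn}[Cores]
A linearly independent set $F \subset X$ is \emph{optimal} if it maximizes $\Phi_{5/2}(F)$ among all linearly independent subsets of $X$. A \emph{core} is an optimal set $F$ for which $H[F]$ has as many isolated vertices as possible.
\end{defn}

Every optimal set $F$ satisfies $\Delta(H[F]) \le 2$, since deleting a vertex of degree at least three increases $\Phi_{5/2}$. Fix a core $F$. If $u \in X \setminus F$ can be written as $u = \sum_{y \in F} c_y y$, and $c_y \ne 0$, then $(F \cup \{u\}) \setminus \{y\}$ is linearly independent. Comparing it with $F$, we obtain
\begin{equation}\label{eq:exchange}
\deg_{F \cup \{u\}}(y) \, \le \, \deg_F(u),
\end{equation}
and if equality holds then $(F \cup \{u\}) \setminus \{y\}$ is optimal.

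\begin{lemma}\label{lem:light}
Every $u \in X \setminus F$ has at least two neighbours in $F$. If it has exactly two, then $u \in \spn F$, and both of them have degree at most one in $H[F]$.
\end{lemma}

\begin{proof}
Suppose that $\deg_F(u) \le 2$. Then $\Phi_{5/2}(F \cup \{u\}) > \Phi_{5/2}(F)$, so $F \cup \{u\}$ is dependent and we may write $u = \sum_{y \in F} c_y y$. Since
\[
1 \, = \, \ip uu \, = \, \sum_{y \in F} c_y \ip uy,
\]
some neighbour $z$ of $u$ has $c_z \ne 0$. If two neighbours have nonzero coefficients, then we are done by~\eqref{eq:exchange}.

So suppose that $z$ is the only one. Then $c_z = 1/\ip uz > 1$, whereas $\sum_y c_y \ip yz = \ip uz < 1$. Hence $z$ has a neighbour $y \in F$ with $c_y \ne 0$. Applying~\eqref{eq:exchange} to $z$, we see that $u$ has a second neighbour $z' \in F$, that $y$ is the only neighbour of $z$ in $F$, and that $(F \cup \{u\}) \setminus \{z\}$ is optimal. Now $z' \ne y$, because $c_{z'} = 0$, so the degree of $z'$ in this optimal set is $\deg_F(z') + 1$. It follows that $\deg_F(z') \le 1$.
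\end{proof}

At most one component of $H[F]$ fails to be definite. Indeed, two such components would give two independent, orthogonal vectors $w$ with $\ip ww \le 0$. These would span a plane on which the form is nowhere positive, which is impossible for a nondegenerate form with at most one negative eigenvalue. If $X$ is semidefinite, then all of the components are definite.

\begin{defn}[Light and tame vertices]
A vertex $u \in X \setminus F$ is \emph{light} if $\deg_F(u) = 2$. Its \emph{support} $S(u)$ is the union of the components of $H[F]$ that contain a neighbour of $u$. A light vertex is \emph{tame} if its support is definite.
\end{defn}

A component that is not definite has at least three vertices, and by Lemma~\ref{lem:light} a light vertex can be joined to it only if it is a path, and only at its ends. Therefore
\begin{equation}\label{eq:wild}
\text{at most $2\eps(s-2)$ light vertices are not tame.}
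\end{equation}
For each definite component $P$ of $H[F]$, let $\pi_P$ denote the orthogonal projection onto $\spn P$.

\begin{lemma}\label{lem:support}
Let $u$ and $y$ be tame vertices, possibly equal. Then
\begin{equation}\label{eq:product}
\ip uy \, = \, \sum_{P} \ip{\pi_P u}{\pi_P y},
\end{equation}
where the sum is over the components $P \subset S(u) \cap S(y)$. Moreover, $S(u) \cup \{u\}$ is singular, and $S(u)$ contains at most one component with more than one vertex.
\end{lemma}

\begin{proof}
The vector $u - \sum_{P \subset S(u)} \pi_P u$ is orthogonal to $F$, and hence to $y \in \spn F$. This gives~\eqref{eq:product}.

Next, write $u = \sum_{x \in F} c_x x$, and set $c_u = -1$. The set $Q = S(u) \cup \{u\}$ is a component of $H[F \cup \{u\}]$, so $(c_x)_{x \in Q}$ lies in the kernel of the matrix of $Q$. Thus $Q$ is singular.

Finally, suppose that $S(u)$ consists of two components, each with at least two vertices. By Lemma~\ref{lem:light}, $H[Q]$ is a path $x_1 x_2 \cdots x_j$, and $x_1,x_2 \in F$. If $c_{x_1}$ were zero, then reading the rows of the matrix in order would show that the whole kernel vector is zero. So $c_{x_1} \ne 0$, and the first row gives $c_{x_2} \ne 0$. Equality holds in~\eqref{eq:exchange} for $x_2$, so replacing $x_2$ by $u$ gives an optimal set. In this set $x_1$ is isolated, and so is every isolated vertex of $H[F]$. This contradicts our choice of $F$.
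\end{proof}

Let us say that two tame vertices \emph{clash} if they are orthogonal although their supports intersect. Our next lemma shows that clashes are rare; it is the step at which the nonnegativity of the inner products matters most.

\begin{lemma}\label{lem:clash}
There is a set of at most $e(F)$ tame vertices that contains a member of every clashing pair.
\end{lemma}

\begin{proof}
An isolated vertex of $H[F]$ that lies in both supports makes a positive contribution to~\eqref{eq:product}. Hence the supports of two clashing vertices share a path $P$ with $|P| \ge 2$, and by Lemma~\ref{lem:support} this path is unique. It suffices to show that the clashes at $P$ can be covered by $|P|-1$ vertices.

Let $a$ and $b$ be the ends of $P$, and let $a^*,b^* \in \spn P$ be the corresponding vectors of the basis dual to $P$. If $u$ is tame and $P \subset S(u)$, then
\[
\pi_P u \, = \, \ip ua \, a^* + \ip ub \, b^*.
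\]
The number $\tau = \ip{a^*}{b^*}$ is a corner entry of the inverse of the matrix of $P$. By Cramer's rule it is nonzero, and has sign $(-1)^{|P|-1}$. If $|P|$ is odd, then all of the projections have positive inner products with each other, and there are no clashes. So assume that $|P|$ is even, and thus $\tau < 0$.

The tame vertices whose support contains $P$ fall into three classes: the set $U_a$ of those joined to $a$ and to an isolated vertex of $H[F]$, the analogous set $U_b$, and the set $U_{ab}$ of those joined to $a$ and $b$. There are no clashes inside $U_a$ or inside $U_b$.

Suppose first that $U_a$ and $U_b$ are both nonempty. If $u \in U_a$ and $y \in U_b$ were joined to different isolated vertices, then we would have $\ip uy = \tau \ip ua \ip yb < 0$. So all members of $U_a \cup U_b$ are joined to the same isolated vertex $v$, and for all $u \in U_a$ and $y \in U_b$ we have
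\[
0 \, \le \, \ip uy \, = \, \tau \ip ua \ip yb + \ip uv \ip yv.
\]
Equality is possible only if $u$ maximizes $\ip ua / \ip uv$ over $U_a$. The maximizer is unique, since by~\eqref{eq:product} two vertices with the same ratio would have inner product~$1$. Thus one vertex covers all clashes between $U_a$ and $U_b$.

Now consider $U_{ab}$. By~\eqref{eq:product}, its members project to distinct unit vectors in the cone spanned by $a^*$ and $b^*$. If there are more than two, let $u_1$ and $u_2$ be those whose projections are outermost. The projection of any other $u \in U_{ab}$ is a combination of $\pi_P u_1$ and $\pi_P u_2$ with positive coefficients. If $u$ clashed with $y$, then $\pi_P y$ would be orthogonal to both of these, since $\ip{u_1}{y}$ and $\ip{u_2}{y}$ are nonnegative. But $\pi_P y$ is a nonzero vector in the plane that they span. Hence two vertices cover all clashes involving $U_{ab}$, and we are done if $|P| \ge 4$.

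It remains to check that no $u \in U_{ab}$ is in a clash when $|P| = 2$. If $u$ clashed with a member of $U_a$, then the unit vector $\pi_P u$ would be orthogonal to $a^*$, and so equal to $b$, giving $\ip ub = 1$. The same applies to $U_b$. If $u$ clashed with $y \in U_{ab}$, then $\pi_P u$ and $\pi_P y$ would form a basis of $\spn P$. Replacing $P$ by $\{u,y\}$ would then give a linearly independent set of size $|F|$ with fewer edges than $F$, a contradiction.
\end{proof}

We can now put these lemmas together.

\begin{proof}[Proof of Proposition~\ref{prop:recursion}]
Set $Y = X \setminus F$, and let $L \subset Y$ be the set of tame vertices that remain after removing those given by Lemma~\ref{lem:clash}. By~\eqref{eq:wild} there are at most $|L| + e(F) + 2\eps(s-2)$ light vertices, and every other vertex of $Y$ has at least three neighbours in $F$. Since $|F| \le r$, it follows that
\begin{equation}\label{eq:layer}
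\begin{split}
\Phi_s(X) \, &= \, s|F| - e(F) + \sum_{u \in Y} \big( s - \deg_F(u) \big) - e(Y)\\
&\le \, sr + |L| + 2\eps(s-2) + \Phi_{s-3}(Y).
\end{split}
\end{equation}

Let $\alpha$ be the independence number of $H[L]$, and let $S_1,\ldots,S_\alpha$ be the supports of the members of a largest independent set. They are disjoint unions of components of $H[F]$, because $L$ contains no clashing pair. Property~$(a)$ now follows from Lemma~\ref{lem:support}.

Each vertex of $L$ has at most $s-3$ neighbours in $Y$. By Brooks' theorem, every component of $H[L]$ is therefore $(s-3)$-colourable, unless it is a copy of $K_{s-2}$, or $s = 5$ and it is an odd cycle. Let $Q_1,\ldots,Q_f$ be the exceptional components. The order of each of them exceeds $s-3$ times its independence number by exactly one, so
\[
|L| \, \le \, (s-3)\alpha + f.
\]
Each $Q_j$ is $(s-3)$-regular, and hence is a component of $H[Y]$. Setting $Y_0 = Y \setminus \bigcup_j Q_j$, we obtain~$(b)$, and $(c)$ follows from~\eqref{eq:layer}.
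\end{proof}

\section{A Tur\'an theorem on the sphere}\label{sec:sphere}

In this section we prove Theorem~\ref{thm:sphere}. For integers $s \ge 1$ and $r \ge 0$, write $r = 2p + \iota$ with $\iota \in \{0,1\}$, and define
\[
A_s = \binom{s+1}{2} + 1 \qquad \text{and} \qquad g_s(r) = p A_s + \iota s.
\]
Since $A_s - 2s = (s-1)(s-2)/2 \ge 0$, the function $g_s$ is increasing and superadditive. These numbers describe the construction of Lenz. To be precise, let $n \ge d \ge 2$ and $s = 2 + \big\lfloor (n-d) / \lfloor d/2 \rfloor \big\rfloor$. Then each circle carries $j \in \{s,s+1\}$ points, which form $\binom j2 - 1$ non-diameters, and $sj - \binom j2 + 1 = A_s$. Hence
\begin{equation}\label{eq:lenz}
\binom n2 - L_d(n) \, = \, sn - g_s(d).
\end{equation}
Theorem~\ref{thm:sphere} is thus an immediate consequence of the following statement.

\begin{theorem}\label{thm:psd}
If $X$ is a semidefinite system, then $\Phi_s(X) \le g_s\big( r(X) \big)$ for every integer $s \ge 1$.
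\end{theorem}

We will need two simple lemmas. The first starts the induction, and its second assertion will be used in Section~\ref{sec:off}. By a \emph{singular triple} we mean a singular set of three points; such a set has rank two.

\begin{lemma}\label{lem:small}
Let $X$ be a system of rank $r$. Then $\Phi_s(X) \le g_s(r)$ for $s \in \{1,2,3\}$. If $X$ contains no singular triple, then also $\Phi_3(X) \le 10r/3$.
\end{lemma}

\begin{proof}
We may assume that $\Delta(H) \le s-1$ and that $H$ is connected. If $s \le 2$ then $|X| \le 2$, so $\Phi_s(X) \le sr = g_s(r)$.

If $s = 3$, then $H$ is a path or a cycle. For $r = 1$ we have $\Phi_3(X) = 3$. For $r = 2$, Lemma~\ref{lem:basic}$(b)$ gives $|X| \le 3$, so $\Phi_3(X) \le 7 = g_3(2)$, and $\Phi_3(X) = 5$ if there is no singular triple. For $r \ge 3$, Lemma~\ref{lem:basic}$(a)$ gives
\[
\Phi_3(X) \, \le \, 2r + 4 \, \le \, \frac{10r}{3} \, \le \, \frac{7r-1}{2} \, \le \, g_3(r). \qedhere
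\]
\end{proof}

The second lemma is the known three-dimensional case~\cite{KMW}. For completeness we include the usual proof of the Hopf--Pannwitz theorem, which applies here too.

\begin{lemma}\label{lem:HP}
A semidefinite system $Z$ of rank at most three contains at most $|Z|$ orthogonal pairs.
\end{lemma}

\begin{proof}
This is clear if every point is orthogonal to at most two others. Otherwise some $x$ is orthogonal to three points. These lie in a plane, so one of them, say $m$, is a combination of the other two with positive coefficients. Any point of $Z$ orthogonal to $m$ is orthogonal to that plane, and so equals $x$. Now delete $m$ and use induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:psd}]
Consider a counterexample with $s$ minimal and, subject to this, $|X|$ minimal. Then $s \ge 4$, by Lemma~\ref{lem:small}, and $\Delta(H) \le s-1$. Write $r = r(X) = 2p+\iota$. Since $\Phi_s(X) = \Phi_{s-1}(X) + |X|$ and $g_s(r) = g_{s-1}(r) + ps + \iota$, we have
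\begin{equation}\label{eq:large}
|X| \, \ge \, ps + \iota + 1.
\end{equation}
In particular $|X| \ge 2$, so $p \ge 1$.

We now apply Proposition~\ref{prop:recursion}, and claim that $\Phi_{s-3}(Q_j) + 1 \le g_{s-3}\big( r(Q_j) \big)$ for every $j$. If $Q_j$ is a clique, then the left-hand side equals $A_{s-3}$, and $r(Q_j) \ge 2$. If $s = 5$ and $Q_j$ is a cycle of length $\ell \ge 5$, then the left-hand side is $\ell + 1 \le 2(\ell-2) \le g_2\big( r(Q_j) \big)$. This proves the claim. The ranks of $Y_0,Q_1,\ldots,Q_f$ add up to at most $r$, so by the minimality of $s$ and the superadditivity of $g_{s-3}$,
\[
\Phi_s(X) \, \le \, sr + (s-3)\alpha + g_{s-3}(r) \, = \, g_s(r) + (s-3)(\alpha + \iota - p).
\]
Thus $\alpha + \iota > p$. But $2\alpha \le r$, and so $\alpha = p$ and $\iota = 1$.

It follows that at least $p-1$ of the sets $S_i$ have exactly two points. They span mutually orthogonal planes, each containing a third point of $X$. In each of $p-1$ such planes, use Lemma~\ref{lem:basic}$(b)$ to choose a point $m_i \in X$ that is a combination of two others with positive coefficients. A point of $X$ that is orthogonal to $m_i$ is orthogonal to the whole plane. So if $Z$ is obtained from $X$ by deleting the points $m_i$ and all of their neighbours, then $r(Z) \le 3$, and by~\eqref{eq:large},
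\[
|Z| \, \ge \, |X| - (p-1)s \, \ge \, s+2.
\]
By Lemma~\ref{lem:HP}, the average degree of $H[Z]$ is at least $|Z| - 3 \ge s-1$. Since $\Delta(H) \le s-1$, we conclude that $|Z| = s+2$, that $H[Z]$ is $(s-1)$-regular, and that $Z$ is orthogonal to $X \setminus Z$. Hence
\[
\Phi_s(Z) \, = \, \binom{s+2}{2} \, = \, g_s(3).
\]
Moreover $r(Z) = 3$, since $Z$ contains more than one orthogonal pair. By the minimality of $X$, we obtain $\Phi_s(X) \le g_s(3) + g_s(r-3) \le g_s(r)$, which is the desired contradiction.
\end{proof}

\section{Some properties of sets off the sphere}\label{sec:off}

Let $X \subset \R^d$ be a finite set of diameter at most~$1$. Equip $\R^{d+2} = \R^d \times \R \times \R$ with the form
\[
\ip{(a,b,c)}{(a',b',c')} \, = \, a \cdot a' + bc' + cb',
\]
which has signature $(d+1,1)$, and \emph{lift} each point $x$ to $\hat x = \big( \sqrt2 \, x, \, 1, \, \frac12 - |x|^2 \big)$. Then
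\[
\ip{\hat x}{\hat y} \, = \, 1 - |x-y|^2.
\]
These numbers make $X$ into a system of rank at most $d+2$, and $e(X)$ is the number of pairs at distance less than~$1$. The lifts of any three points are linearly independent, because $|x|^2$ is strictly convex.

\begin{defn}[Spherical sets]
We say that $X$ is \emph{spherical} if it lies on a sphere of radius $1/\sqrt2$ in $\R^d$.
\end{defn}

\begin{lemma}\label{lem:lift}
The set $X$ is spherical if and only if its lifts are all orthogonal to some vector $\xi \ne 0$ with $\ip \xi\xi = 0$. In this case $X$ is semidefinite and $r(X) \le d$. Otherwise the form is nondegenerate on the span of the lifts.
\end{lemma}

\begin{proof}
Up to scaling, the nonzero vectors $\xi$ with $\ip\xi\xi = 0$ are $(0,0,1)$ and the vectors $\big( \sqrt2\, o, 1, -|o|^2 \big)$ with $o \in \R^d$. Their inner products with $\hat x$ are $1$ and $\frac12 - |x-o|^2$, respectively. This proves the first assertion, and the last follows from it. If $X$ lies on the sphere of radius $1/\sqrt2$ about $o$, then $1 - |x-y|^2 = 2(x-o)\cdot(y-o)$, which gives the second.
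\end{proof}

Singular triples are what make the construction of Lenz efficient, and we show next that without them the bound of Theorem~\ref{thm:psd} can be improved. Define
\[
\theta_s \, = \, \frac{2s^2+3s+4}{9} \, = \, \frac{A_s}{2} - \frac{(s-1)(s-2)}{36},
\]
and set $\lambda_1 = 0$ and $\lambda_s = 2(s-2)(s-3)$ for $s \ge 2$.

\begin{lemma}\label{lem:cap}
Let $X$ be a system of rank $r$ with no singular triple, and let $s \ge 1$ be an integer. Then $\Phi_s(X) \le \theta_s r + \lambda_s$. If $X$ is semidefinite, then $\Phi_s(X) \le \theta_s r$.
\end{lemma}

\begin{proof}
We use induction on $s$. Since $\theta_1 = 1$, $\theta_2 = 2$ and $\theta_3 > 10/3$, the cases $s \le 3$ follow from Lemma~\ref{lem:small}. So let $s \ge 4$, assume that $\Delta(H) \le s-1$, and apply Proposition~\ref{prop:recursion}. Each $S_i$ now has at least three points, so $\alpha \le r/3$.

We claim that $\Phi_{s-3}(Q_j) + 1 \le \theta_{s-3} \, r(Q_j)$ for every $j$. For a clique the left-hand side is $A_{s-3}$. If $s = 4$ then $r(Q_j) = 2$ and $A_1 = 2\theta_1$, while if $s \ge 5$ then $r(Q_j) \ge 3$ and $A_{s-3} \le 3\theta_{s-3}$. For a cycle of length $\ell \ge 5$ we again use $\ell + 1 \le 2(\ell - 2)$. Applying the induction hypothesis to $Y_0$, we obtain
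\[
\Phi_s(X) \, \le \, \Big( s + \frac{s-3}{3} + \theta_{s-3} \Big) r + \eps \big( 2(s-2) + \lambda_{s-3} \big).
\]
The coefficient of $r$ is exactly $\theta_s$, and $2(s-2) + \lambda_{s-3} \le \lambda_s$, as required.
\end{proof}

When $n$ is close to $d$ we will need a more precise bound, which holds in every dimension.

\begin{lemma}\label{lem:few}
If $X \subset \R^d$ has diameter at most $1$ and is not spherical, then
\[
e(X) \, \ge \, \frac52 \big( |X| - d \big) - 3.
\]
\end{lemma}

\begin{proof}
We are required to show that $\Phi_{5/2}(X) \le 5d/2 + 3$. Delete vertices of degree at least three, one at a time, until we reach a set $X'$ in which every component is a path or a cycle. Each deletion increases $\Phi_{5/2}$. For a component $Q$ of $X'$, write $\nu(Q) = |Q| - r(Q)$, and note that
\[
\Phi_{5/2}(Q) \, = \, \frac52 \, r(Q) + \sigma(Q), \qquad \text{where} \quad \sigma(Q) = \frac52 \, \nu(Q) - e(Q).
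\]
By Lemma~\ref{lem:basic}, we have $\nu(Q) \le 1$ unless $Q$ is a cycle of length at least five, in which case $\nu(Q) \le 2$. Therefore $\sigma(Q) \le 0$, unless $Q$ is a singular path with three vertices, when $\sigma(Q) = 1/2$. Let $q$ be the number of components of this last kind. Since its lifts are independent, each of them spans a vector $\xi \ne 0$ that is orthogonal to all of the lifts of $X'$, and hence to itself.

We claim that $\sigma(Q) \le -2$ if the matrix of $Q$ has a negative eigenvalue. In this case $|Q| \ge 3$, so the claim holds if $\nu(Q) = 0$. It also holds if $\nu(Q) = 1$ and $e(Q) \ge 5$, or if $\nu(Q) = 2$ and $e(Q) \ge 7$. It thus suffices to show that there are at least $|Q|-1$ positive eigenvalues when $e(Q) \le 4$, and at least $|Q|-2$ when $Q$ is a cycle of length five or six. Except for the $4$-cycle, this follows by deleting one vertex or two, respectively, so as to leave components with at most two vertices, which form a definite set. The eigenvalues of the $4$-cycle are $1 \pm \mu_1$ and $1 \pm \mu_2$, where $\mu_1 \ge \mu_2$ are the singular values of a $2 \times 2$ matrix with entries in $(0,1)$. Their product is the absolute value of its determinant, so $\mu_2 < 1$. This proves the claim.

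Suppose first that $X'$ is not spherical, so that $q = 0$ by Lemma~\ref{lem:lift}. If $r(X') \le d+1$, then $\Phi_{5/2}(X') \le 5(d+1)/2$. If $r(X') = d+2$, then some component has a negative eigenvalue, and the claim gives $\Phi_{5/2}(X') \le 5(d+2)/2 - 2$. In either case we are done.

Finally, suppose that $X'$ is spherical, and let $\xi$ be given by Lemma~\ref{lem:lift}. Then $\Phi_{5/2}(X') \le 5d/2 + q/2$. The only vectors in $\xi^\perp$ that are orthogonal to themselves are the multiples of $\xi$, so each of the $q$ singular paths has $\xi$ in its span. Since $X$ is not spherical, some deleted vertex $w$ satisfies $\ip{\hat w}{\xi} \ne 0$. This vertex has a neighbour in each of the $q$ paths, so its deletion increased $\Phi_{5/2}$ by at least $q - 5/2$. Hence $\Phi_{5/2}(X) \le 5d/2 + 5/2$.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Recall from~\eqref{eq:lenz} that the construction of Lenz is optimal as soon as the bound $\Phi_s \le g_s(d)$ holds for the relevant value of $s$. The following proposition establishes this for all $s \ge 3$. It is the only place at which we use our assumption on the dimension.

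\begin{prop}\label{prop:all}
Let $d \ge 137$, and let $X \subset \R^d$ be a finite set of diameter at most~$1$. Then $\Phi_s(X) \le g_s(d)$ for every integer $s \ge 3$.
\end{prop}

\begin{proof}
We may assume that $\Delta(H) \le s-1$ and then, by Theorem~\ref{thm:psd} and Lemma~\ref{lem:lift}, that $X$ is not spherical. Set $\kappa = (s-1)(s-2)$, and observe that
\[
g_s(d) \, \ge \, \frac{d A_s}{2} - \frac{\kappa}{4} \, = \, \theta_s d + \frac{(d-9)\kappa}{36} \, \ge \, \theta_s d + \frac{32\kappa}{9}.
\]
If $X$ contains no singular triple, then by Lemma~\ref{lem:cap},
\[
\Phi_s(X) \, \le \, \theta_s(d+2) + \lambda_s \, = \, \theta_s d + \frac{32\kappa}{9} - \frac{10s^2 - 12s - 52}{9} \, \le \, g_s(d),
\]
since $s \ge 3$.

So let $T \subset X$ be a singular triple. Its lifts span a vector $\xi \ne 0$ that is orthogonal to each of them, and by Lemma~\ref{lem:lift} there is a point $w \in X$ with $\ip{\hat w}{\xi} \ne 0$. The lifts of $S = T \cup \{w\}$ span a space of dimension four, on which the form takes a negative value. The orthogonal complement of this space in $\R^{d+2}$ is therefore positive definite, of dimension $d-2$.

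Let $U$ consist of $S$ and all neighbours of its members. The lifts of $X \setminus U$ lie in the orthogonal complement, and any three of them are independent. Thus $X \setminus U$ is semidefinite, has rank at most $d-2$, and contains no singular triple. By Lemma~\ref{lem:cap}, we have $\Phi_s(X \setminus U) \le \theta_s (d-2)$.

Now, $H[T]$ is connected, by Lemma~\ref{lem:basic}$(b)$, and $w$ has a neighbour in $T$. Hence $e(S) \ge 3$, which implies that $|U| \le 4 + 4(s-1) - 6 = 4s-6$. Moreover $H[U]$ is connected, so $e(U) \ge |U| - 1$. It follows that
\[
\Phi_s(X) \, \le \, \theta_s(d-2) + (s-1)(4s-6) + 1 \, = \, \theta_s d + \frac{32\kappa}{9} - 1 \, \le \, g_s(d),
\]
as claimed.
\end{proof}

It remains to describe the sets that beat the construction of Lenz. We use two operations, each of which preserves the property of having diameter at most~$1$.

\begin{lemma}\label{lem:join}
For each $1 \le i \le m$, let $Y_i \subset \R^{d_i}$ have diameter at most $1$ and lie on a sphere of radius $\rho_i < 1/\sqrt2$.\footnote{A single point is allowed, with $d_i = \rho_i = 0$.} Set $D = d_1 + \cdots + d_m + m - 1$.
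\begin{enumerate}
\item[$(a)$] Congruent copies of $Y_1,\ldots,Y_m$ can be placed in $\R^D$ so that points of different copies are at distance $1$.
\item[$(b)$] In $\R^{D+2}$, three more points can be added that are at distance $1$ from all of these, and whose distances from each other are $1$, less than $1$ and less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Centre each sphere at the origin, and set $h_i = (1/2 - \rho_i^2)^{1/2}$. In $\R^{d_1} \times \cdots \times \R^{d_m} \times \R^m$, place $Y_i$ in the $i$th factor, and translate it by $h_i$ along the $i$th axis of $\R^m$. All of the points now have norm $1/\sqrt2$, and different copies are orthogonal. They lie in the hyperplane $\sum_i t_i/h_i = 1$, where $t_1,\ldots,t_m$ are the coordinates on $\R^m$. This proves~$(a)$.

The hyperplane misses the origin, so the points lie on a sphere of radius $\rho < 1/\sqrt2$ in $\R^D$. For~$(b)$, take the concentric circle of radius $(1-\rho^2)^{1/2}$ in a plane orthogonal to $\R^D$. Choose on it two points at distance $1$, and a third on the shorter arc between them.
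\end{proof}

We will apply Lemma~\ref{lem:join} to single points and to the regular pentagon with diagonals of length~$1$, which has circumradius less than $1/\sqrt2$ and five non-diameters. For example, applying~$(b)$ to six pentagons gives $33$ points in $\R^{19}$ with $32$ non-diameters, whereas $\binom{33}{2} - L_{19}(33) = 33$. This justifies the remark made in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regular simplices deal with the case $n \le d+1$, so let $n = d+k$ with $k \ge 2$. Let $X \subset \R^d$ be a set of $n$ points of diameter~$1$. By Theorem~\ref{thm:psd} with $s = 2$ if $X$ is spherical, and by Lemma~\ref{lem:few} if it is not,
\begin{equation}\label{eq:few}
e(X) \, \ge \, \min\big\{ 2k, \, \lceil 5k/2 \rceil - 3 \big\}.
\end{equation}
For $k = 2$, $3$ and $4$, the right-hand side is $2$, $5$ and $7$. These values are attained, respectively, by applying Lemma~\ref{lem:join}$(b)$ to $d-1$ single points, Lemma~\ref{lem:join}$(a)$ to a pentagon and $d-2$ single points, and Lemma~\ref{lem:join}$(b)$ to a pentagon and $d-4$ single points. So far we have only used that $d \ge 4$.

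Now let $k \ge 5$, and set $s = 2 + \big\lfloor k / \lfloor d/2 \rfloor \big\rfloor$. If $s = 2$, then~\eqref{eq:few} gives $e(X) \ge 2k = sn - g_s(d)$. If $s \ge 3$, then $e(X) \ge sn - g_s(d)$ by Proposition~\ref{prop:all}. In both cases it follows from~\eqref{eq:lenz} that $X$ has at most $L_d(n)$ diameters. The construction of Lenz has exactly this many, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} R.L.~Brooks, On colouring the nodes of a network, \emph{Proc. Cambridge Philos. Soc.}, \textbf{37} (1941), 194--197.

\bibitem{E46} P.~Erd\H{o}s, On sets of distances of $n$ points, \emph{Amer. Math. Monthly}, \textbf{53} (1946), 248--250.

\bibitem{E60} P.~Erd\H{o}s, On sets of distances of $n$ points in Euclidean space, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, \textbf{5} (1960), 165--169.

\bibitem{Fa} S.~Fajtlowicz, On the size of independent sets in graphs, \emph{Congr. Numer.}, \textbf{21} (1978), 269--274.

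\bibitem{G} B.~Gr\"unbaum, A proof of V\'azsonyi's conjecture, \emph{Bull. Res. Council Israel, Sect. A}, \textbf{6} (1956), 77--78.

\bibitem{H} A.~Heppes, Beweis einer Vermutung von A.~V\'azsonyi, \emph{Acta Math. Acad. Sci. Hungar.}, \textbf{7} (1956), 463--466.

\bibitem{HP} H.~Hopf and E.~Pannwitz, Aufgabe Nr.~167, \emph{Jahresber. Deutsch. Math.-Verein.}, \textbf{43} (1934), 114.

\bibitem{Ku} A.~Kupavskii, Diameter graphs in $\R^4$, \emph{Discrete Comput. Geom.}, \textbf{51} (2014), 842--858.

\bibitem{KMW} Y.S.~Kupitz, H.~Martini and B.~Wegner, Diameter graphs and full equi-intersectors in classical geometries, \emph{Rend. Circ. Mat. Palermo (2) Suppl.}, \textbf{70} (2002), 65--74.

\bibitem{Lo} L.~Lov\'asz, On decomposition of graphs, \emph{Studia Sci. Math. Hungar.}, \textbf{1} (1966), 237--238.

\bibitem{St} S.~Straszewicz, Sur un probl\`eme g\'eom\'etrique de P.~Erd\H{o}s, \emph{Bull. Acad. Polon. Sci. Cl. III}, \textbf{5} (1957), 39--40.

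\bibitem{Sw} K.J.~Swanepoel, Unit distances and diameters in Euclidean spaces, \emph{Discrete Comput. Geom.}, \textbf{41} (2009), 1--27.

\end{thebibliography}

\end{document}
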